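# Fair Division of Chores with Graph Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximin share (MMS) is a standard measure of fairness in dividing indivisible chores. This paper studies it when the chores are the nodes of a graph and every agent must receive a connected set. We prove that an exact MMS allocation exists on every tree, for any number of agents. This settles an open problem that had been solved only for subclasses of trees. The result holds for all monotone costs, and we determine exactly which graphs have this property. For additive costs on an arbitrary connected graph, we prove that every agent can be kept within an absolute constant factor of her share. Both existence proofs use hubs, which resemble a device from sparse recovery over graphs, to replace the connectivity constraint by an assignment problem.

## I. Introduction

The upkeep of a pipeline or a power distribution network is usually shared among several crews. Every site must be served, and each crew needs a contiguous territory. The crews differ in equipment and experience, so they may disagree about how burdensome a site is.

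The *maximin share* [8] gives each of them a benchmark. An agent imagines that she divides the work herself and is left with the worst part. An MMS allocation treats every agent at least as well as her own best division would. Without graph constraints, such an allocation of additive chores may not exist, but a constant factor approximation always does [2].

Fair division of a graph comes in two forms. For *goods*, agents want valuable territories. Bouveret et al. [6] introduced this model and proved that MMS allocations exist on every tree. Approximations were later obtained for cycles [14], graphs without large induced stars [13], and several other classes [5]. For *chores* [7], agents want cheap territories, and no node may be discarded.

Much less is known for chores. The greedy argument of [6] does not carry over, and whether MMS allocations of chores exist on every tree has remained open. Xiao, Qiu and Huang [17] single out this problem and solve it for several subclasses, including spiders and trees of small depth. They also show that exact allocations can fail to exist on a cycle. For general graphs, we are not aware of any earlier guarantee for chores that is independent of the number of agents.

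We borrow the term *hub* from Wang, Xu, Mallada and Tang [16]. They observed that an arbitrary set of nodes can be measured together once it is attached to a suitable connected set, so that methods for complete graphs become available. In chore division, the owner of a hub can keep any selection of the surrounding branches and pass on the others. What remains is to decide where the hubs are and who owns them.

The paper makes three contributions.

**(1)** We prove that MMS allocations of chores exist on every tree, for any number of agents with monotone costs. (Section III-A)

**(2)** We show that a connected graph has this property exactly when it has no cycle of length four or more. (Section III-B)

**(3)** For additive costs, we prove a constant factor guarantee on every connected graph. This is the counterpart for chores of Question 1 in [5]. (Section IV)

## II. Model and Problem Formulation

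The chores are the nodes of a finite connected graph $G=(V,E)$, and $N=\{1,\dots,n\}$ is the set of agents. Agent $i$ has a cost function $c_i$ on subsets of $V$, with $c_i(\emptyset)=0$. Costs are always *monotone*: $c_i(S)\le c_i(S')$ when $S\subseteq S'$. They are *additive* if $c_i(S)=\sum_{v\in S}c_i(\{v\})$.

A *bundle* is a set of nodes that is empty or induces a connected subgraph. An *allocation* $(A_1,\dots,A_n)$ must meet two requirements.

**(A1)**: Each $A_i$ is a bundle.

**(A2)**: Each node belongs to exactly one $A_i$.

The share of agent $i$ is
$$\mu_i=\min_{(A_1,\dots,A_n)}\ \max_{j}\ c_i(A_j),\tag{1}$$
where the minimum is over all allocations. An allocation is **$\alpha$-MMS** if $c_i(A_i)\le\alpha\mu_i$ for all $i$, and it is **MMS** if this holds with $\alpha=1$. We consider two questions.

- On which graphs does an MMS allocation always exist?
- For additive costs, does one constant $\alpha$ work for all graphs and all $n$?

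Our hubs are single-node analogues of those in [16].

**Definition 1.** A node $x$ is a ***hub*** for a family of disjoint connected sets in $G-x$ if each of them contains a neighbor of $x$.

A hub together with *any* subfamily satisfies (A1). Table I lists the notation used throughout.

**Table I: Notation**

| Notation | Meaning |
|---|---|
| $\kappa(U)$ | Number of components of the subgraph induced by $U$ |
| $e(v,U)$ | Number of neighbors of $v$ in $U$ |
| $d(U)$ | $\sum_{v\in U}d(v)$, for a function $d$ on nodes |
| $T_v$ | Node $v$ and its descendants in a rooted tree |
| $(t)_+$ | $\max(t,0)$ |

## III. Chore Division over Special Graphs

### A. Tree

An allocation of a tree is obtained by cutting at most $n-1$ edges. We prove a statement about these cuts alone.

**Theorem 1.** *Let $G$ be a tree, and let $E_1,\dots,E_n$ be sets of at most $n-1$ edges each. There is an allocation in which, for every $i$, no edge of $E_i$ has both ends in $A_i$.*

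Take $E_i$ to be the edges cut by an allocation attaining (1) for agent $i$. Since $A_i$ is connected, it lies inside one bundle of that allocation. Monotonicity then gives the following.

**Corollary 1.** *On every tree, an MMS allocation of chores exists for any number of agents with monotone costs.*

Compared with [17], Corollary 1 places no restriction on the tree and does not need additivity.

To see the difficulty, consider a star with six leaves and three agents whose sets $E_i$ are disjoint pairs of edges. Giving away a single leaf leaves two agents, one of whom still has two cuts, so a greedy induction fails. The center, however, is a hub for the leaves. We can decide that two leaves will be detached before deciding which two, and leave that choice to the owner of the center.

We record such decisions by *tokens*. A node with $d(v)$ tokens is a hub whose owner may detach any $d(v)$ of its branches. The proof first gives a matching condition under which a token placement yields an allocation, and then finds a placement that meets it.

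Root the tree at a node $o$. Let $d_i(v)$ be the number of edges of $E_i$ that join $v$ to its children, and increase $d_i(o)$ if necessary so that $d_i(V)=n-1$. Call a bundle *acceptable* to $i$ if it contains no edge of $E_i$.

**Definition 2.** Let $W\subseteq V$ and $d:W\to\mathbb Z_{\ge0}$. For $U\subseteq W$ and $v\in U$, put
$$d_U(v)=d(v)-e(v,W\setminus U).$$
The set $U$ is ***detachable*** in $(W,d)$ if $d_U\ge0$ on $U$. A ***claim*** of agent $i$ is a nonempty set $S_i\subseteq W$ such that $d_{S_i}\ge d_i$ on $S_i$.

Define
$$r(U)=d(U)+\kappa(U),\qquad \rho(U)=d_U(U)+\kappa(U).$$
Deleting an edge of a forest creates one more component. Hence
$$\rho(U)+r(W\setminus U)=r(W).\tag{2}$$

A detachable set $U$ splits $(W,d)$ into two smaller pairs. The following properties come directly from Definition 2.

**(P1)** For $U'\subseteq U$, the function $d_{U'}$ is the same in $(U,d_U)$ as in $(W,d)$. So detachability, claims and $\rho$ agree in the two pairs for subsets of $U$.

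**(P2)** If $U'$ is detachable in $(W\setminus U,d)$, then $U\cup U'$ is detachable in $(W,d)$. If $S_i$ is a claim in $(W,d)$ and $S_i\not\subseteq U$, then $S_i\setminus U$ is a claim in $(W\setminus U,d)$.

The next lemma is a marriage theorem for hubs. Its two cases follow the proof of Hall's theorem by Halmos and Vaughan [12]. For a single hub, its hypothesis resembles the support condition for MDS codes in [10].

**Lemma 1.** *Let each agent of a set $I$ have a claim $S_i$ in $(W,d)$. Suppose that*
$$|\{i\in I:S_i\not\subseteq U\}|\ \ge\ r(W\setminus U)\quad\text{for every detachable }U.\tag{3}$$
*Then $W$ can be partitioned into bundles that are acceptable to distinct agents of $I$.*

*Proof.* We use induction on $|W|$. The case $W=\emptyset$ is trivial. Otherwise, taking $U=\emptyset$ in (3) gives $|I|\ge r(W)\ge1$.

Write $I(U)=\{i\in I:S_i\subseteq U\}$. Call $U$ *crowded* if it is nonempty and detachable and $|I(U)|\ge\rho(U)$.

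*Case 1: some proper subset of $W$ is crowded.* Choose an inclusion-minimal crowded set $U\ne W$. Every detachable $U'\subsetneq U$ satisfies $|I(U')|\le\rho(U')$, so
$$|I(U)\setminus I(U')|\ge\rho(U)-\rho(U').$$
By (P1), and by (2) applied in $(U,d_U)$, this is condition (3) for $(U,d_U)$ and the agents $I(U)$. These agents can therefore partition $U$.

The other agents have claims $S_i\setminus U$ in $(W\setminus U,d)$. By (P2), their condition for a detachable set $U'$ is exactly (3) for $U\cup U'$. They can therefore partition $W\setminus U$.

*Case 2: no proper subset of $W$ is crowded.* Every nonempty detachable $U\ne W$ then satisfies
$$|I\setminus I(U)|\ge r(W)-\rho(U)+1=r(W\setminus U)+1.\tag{4}$$
Pick any $j\in I$ and a node $u\in S_j$ closest to the root. Let $B$ be the set of nodes reachable from $u$ within $S_j$ without using an edge of $E_j$. Since $G$ is a tree, $B$ is acceptable to $j$.

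The parent of $u$, if it exists, is outside $S_j$. The parent of every other node of $B$ is in $B$. Thus an edge from $v\in B$ to $S_j\setminus B$ is an edge of $E_j$ leading to a child of $v$. It follows that
$$e(v,W\setminus B)\le e(v,W\setminus S_j)+d_j(v)\le d(v),$$
so $B$ is detachable.

Give $B$ to $j$. The agents $i\ne j$ with $S_i\not\subseteq B$ have claims $S_i\setminus B$ in $(W\setminus B,d)$. For a detachable $U'\ne W\setminus B$ in this pair, inequality (4) for $B\cup U'$ gives (3) even after $j$ is removed. For $U'=W\setminus B$, condition (3) is trivial. Induction completes the partition. ∎

To place the tokens, we move them as in chip-firing [4] and describe the moves by the graph Laplacian, as in [3]. The new ingredient is a potential that decreases whenever (3) fails.

*Proof (of Theorem 1).* *We first associate claims with every token placement.* For $f:V\to\mathbb Z$, let
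$$\Delta f(v)=\sum_{u:\,uv\in E}\big(f(u)-f(v)\big),\qquad d^f=\Delta f+(n-1)\mathbf 1_{\{o\}}.$$
Then $d^f(V)=n-1$. Call $f$ *feasible* if $d^f\ge0$. If $v$ has parent $p$, summing over $T_v$ gives
$$f(p)-f(v)=d^f(T_v).\tag{5}$$
So there are only finitely many feasible functions, up to additive constants. Conversely, setting $f_i(o)=0$ and $f_i(v)=f_i(p)-d_i(T_v)$ defines a feasible function with $d^{f_i}=d_i$.

Let $f$ be feasible and $d=d^f$. Let $S_i$ be the set of nodes at which $f_i-f$ is largest. This function is integer valued, so every $v\in S_i$ satisfies
$$d_i(v)-d(v)=\Delta(f_i-f)(v)\le-e(v,V\setminus S_i).$$
Thus $S_i$ is a claim of agent $i$ in $(V,d)$.

*We next choose $f$ so that these claims satisfy (3).* Define
$$\begin{aligned}\Phi(f)={}&\sum_{i=1}^n\max_v\big(f_i(v)-f(v)\big)+(n-1)f(o)\\&+\sum_v\Big(1-\frac{\deg v}{2}\Big)f(v)-\frac12\sum_{uv\in E}\big(f(u)-f(v)\big)^2.\end{aligned}$$
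Adding $1$ to $f$ everywhere changes the four terms by $-n$, $n-1$, $1$ and $0$. So $\Phi$ is unchanged by additive constants, and some feasible $f$ minimizes it among feasible functions. Fix this $f$, together with its $d$ and its claims $S_i$.

Let $U$ be detachable in $(V,d)$, and let $b$ be the number of edges leaving $U$. Replacing $f$ by $f+\mathbf 1_U$ sends one token out along each of these edges, so the new function is feasible. The terms of $\Phi$ change as follows.

- The first term decreases by $|\{i:S_i\subseteq U\}|$, by integrality.
- The third term increases by $\kappa(U)-b/2$, because $U$ spans $|U|-\kappa(U)$ edges.
- The fourth term increases by $\sum_{v\in U}\Delta f(v)-b/2$. Together with the change in the second term, this gives $d(U)-b/2$.

Since $\rho(U)=d(U)+\kappa(U)-b$, we obtain
$$0\le\Phi(f+\mathbf 1_U)-\Phi(f)=\rho(U)-|\{i:S_i\subseteq U\}|.$$
We have $r(V)=n$. By (2), at least $n-\rho(U)=r(V\setminus U)$ claims are not contained in $U$. Lemma 1 now gives the allocation, with empty bundles for any unused agents. ∎

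### B. Graphs without long cycles

Inserting a hub into each triangle extends Theorem 1 a little further. For monotone costs, no other extension is possible.

**Theorem 2.** *If a connected graph has no cycle of length four or more, it admits an MMS allocation for any number of agents with monotone costs. On every other connected graph, and for every $\alpha\ge1$, there are two agents with monotone costs for whom no $\alpha$-MMS allocation exists.*

*Proof.* In the first case, every block with more than two nodes is a triangle. Replace the edges of each triangle by a new node adjacent to its three corners. The result is a tree.

Every allocation of $G$ extends to this tree: put each new node in a bundle that contains the largest number of its corners. Conversely, deleting the new nodes from a bundle of the tree leaves a bundle of $G$. Apply Theorem 1 to the extensions of the allocations attaining (1). Each agent receives a subset of one of her own bundles.

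In the second case, split a long cycle into four nonempty consecutive arcs. Grow them into connected sets $V_1,\dots,V_4$ that partition $V$. Agent 1 has cost $1$ for each nonempty subset of $V_1\cup V_2$ or of $V_3\cup V_4$. Agent 2 has cost $1$ for each nonempty subset of $V_2\cup V_3$ or of $V_4\cup V_1$. All other nonempty sets cost $\alpha+1$.

Both shares equal $1$. If both agents receive cost at most $\alpha$, then one of the four sets is left uncovered. ∎

## IV. Chore Division over General Graphs

Theorem 2 shows that general graphs require an assumption on the costs. From now on, costs are additive. Giving everything to one agent is then $n$-MMS. We remove the dependence on $n$.

**Theorem 3.** *Every connected graph admits a $4000$-MMS allocation for any number of agents with additive costs.*

The constant is not optimized, and by [17] it cannot be replaced by $1$.

The main obstacle is that each branch rejected by the hub owners needs an agent of its own. We may lose a constant factor in cost, but we cannot lose any factor in the number of such branches. Section IV-A finds the hubs, and Section IV-B chooses their owners without bias. Section IV-C combines the two.

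### A. Finding the hubs

The following lemma is a version of the balanced crown decomposition of Casel et al. [9]. They treat additive weights. We need subadditive weights, so we include a proof.

**Lemma 2.** *Let $w$ be a monotone subadditive function on the node sets of a graph $H$, with $w(\emptyset)=0$, and let $\theta>0$. The nodes of $H$ can be partitioned into a set $X$ and the members of two families $\mathcal L$ and $\mathcal R$ such that:*

1. *each $L\in\mathcal L$ is a component of $H-X$, and $w(L)<\theta$;*
2. *each $R\in\mathcal R$ is connected, and $\theta\le w(R)<4\theta$;*
3. *there are disjoint sets $K_x$, $x\in X$, with $w(K_x)\ge\theta$, where $K_x$ consists of $x$ and some members of $\mathcal L$ adjacent to $x$.*

*Proof.* We use induction on the number of nodes. Components can be treated separately, and a component of weight less than $\theta$ goes into $\mathcal L$. So assume that $H$ is connected and has weight at least $\theta$.

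Take a depth-first search tree, and let $W=\{v:w(T_v)\ge\theta\}$. This is a subtree containing the root. Every edge of $H$ joins a node to one of its ancestors, so the components of $H-W$ are sets $T_v$ of weight less than $\theta$.

Assign each of these components to an adjacent node of $W$. Let $K_x$ be the union of $x$ and its assigned components, and call $x$ *light* if $w(K_x)<\theta$. For distinct $x,y\in W$, draw an arc from $x$ to $y$ if a component assigned to $x$ is adjacent to $y$. The *level* of $x$ is its directed distance to the set of light nodes. Let $a_t$ be the number of components assigned to nodes of level $t$.

Consider the assignments in which every light node has a child in $W$. Assigning each component to its parent is one such assignment. Among them, choose one with the fewest light nodes. Subject to that, maximize $(a_0,a_1,\dots)$ lexicographically.

*Suppose that the set $X_1$ of nodes of infinite level is nonempty.* These nodes are not light, and their assigned components have all their outside neighbors in $X_1$. Put $X_1$ into $X$ and these components into $\mathcal L$. Applying induction to the remaining graph gives the decomposition.

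*Suppose instead that all levels are finite.* We show that $w(K_x)<2\theta$ for all $x$. If this fails for $x$, then $x$ has some level $t\ge1$. Move a component from $x$ to an adjacent node $y$ of level $t-1$.

By subadditivity, $x$ does not become light. By minimality, the set of light nodes is unchanged. Arcs disappear only out of $x$, and new arcs go from $y$ to nodes of level at least $t-1$. So the sets of nodes of levels $0,\dots,t-1$ are unchanged. The move preserves $a_0,\dots,a_{t-2}$ and increases $a_{t-1}$, a contradiction.

Now split $W$ into disjoint downward paths, each ending at a node with no child in $W$. Walk up each path, collecting the sets $K_x$, and close a piece as soon as its weight reaches $\theta$. The first set closes a piece immediately, and every closed piece has weight less than $3\theta$. Add any remainder to the last piece of its path. These pieces form $\mathcal R$, with $X$ and $\mathcal L$ empty. ∎

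### B. Choosing the owners of the hubs

Hub owners will pass work to one another. We need a random choice of owners that always limits this exchange, while keeping each owner exactly uniform.

The next lemma provides one. Its induction is modeled on the proof of the local lemma [11], and its exact marginals are in the spirit of the weighted transversal theorem of [1].

**Lemma 3.** *Let $|X|\le n/120$ and $B>0$. For distinct $x,y\in X$ and $i,j\in N$, let $b(x,i;y,j)=b(y,j;x,i)\ge0$. Suppose that*
$$\frac1n\sum_{y\ne x}\sum_j b(x,i;y,j)\le B\quad\text{for all }x,i.$$
*Then there is a random injection $\sigma:X\to N$ such that:*

*(a) $\Pr(\sigma_x=i)=1/n$ for all $x,i$;*

*(b) $\Pr(\sigma_x=i,\ \sigma_y=j)\le 9/(8n^2)$ for all $x\ne y$ and all $i,j$;*

*(c) every outcome satisfies $\sum_{y\ne x}b(x,\sigma_x;y,\sigma_y)\le120B$ for all $x$.*

*Proof.* Put $a(x,i;y,j)=b(x,i;y,j)/(120B)+\mathbf 1[i=j]$. Then
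$$\frac1n\sum_{y\ne x}\sum_j a(x,i;y,j)\le\frac1{60}.\tag{6}$$
For $Y\subseteq X$ and any map $\sigma:Y\to N$, define
$$\varphi(\sigma)=\prod_{y\in Y}\Big(1-\sum_{z\in Y-y}a(y,\sigma_y;z,\sigma_z)\Big)_+.$$
Restricting $\sigma$ cannot decrease $\varphi$. A map on $X$ with $\varphi>0$ is injective and satisfies (c).

Let $q=1.04$ and $\lambda\in[1,q]^{X\times N}$. Write $\lambda(\sigma)=\prod_{y\in Y}\big(\lambda(y,\sigma_y)/n\big)$. For $x\notin Y$, let $\sigma^{x,i}$ be the extension of $\sigma$ that sends $x$ to $i$. Set
$$F(Y)=\sum_{\sigma:Y\to N}\lambda(\sigma)\varphi(\sigma),\qquad F(Y;x,i)=\sum_{\sigma:Y\to N}\lambda(\sigma)\varphi(\sigma^{x,i}).$$

*We first prove by induction on $|Y|$ that*
$$F(Y)/q\le F(Y;x,i)\le F(Y).\tag{7}$$
Since $F(Y+x)=\frac1n\sum_i\lambda(x,i)F(Y;x,i)$, this also gives $F(Y+x)\ge F(Y)/q>0$. The upper bound in (7) is immediate. For $Y=\emptyset$, both $F(Y)$ and $F(Y;x,i)$ equal $1$.

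Extending $\sigma$ lowers the factor of each $y\in Y$ by at most $a(x,i;y,\sigma_y)$. It also adds one new factor, which falls short of $1$ by at most the sum of these numbers. All factors lie in $[0,1]$, so changing them one at a time gives
$$\varphi(\sigma^{x,i})\ge\varphi(\sigma)-2\sum_{y\in Y}a(x,i;y,\sigma_y)\,\varphi(\sigma|_{Y-y}).$$
Multiply by $\lambda(\sigma)$ and sum over $\sigma$. By induction, $F(Y-y)\le qF(Y)$. With (6) and $\lambda\le q$, we obtain
$$F(Y;x,i)\ge(1-q^2/30)F(Y)\ge F(Y)/q.$$

*We next choose $\lambda$.* By (7), the map
$$\lambda\longmapsto\Big(\frac{F(X-x)}{F(X-x;x,i)}\Big)_{x,i}$$
is continuous and sends $[1,q]^{X\times N}$ into itself. Brouwer's theorem gives a fixed point. At this point, choose $\sigma:X\to N$ with probability $\lambda(\sigma)\varphi(\sigma)/F(X)$. Then
$$\Pr(\sigma_x=i)=\frac{\lambda(x,i)F(X-x;x,i)}{nF(X)}=\frac{F(X-x)}{nF(X)}.$$
This does not depend on $i$. Hence (a) holds, and $F(X)=F(X-x)$. Finally,
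$$\Pr(\sigma_x=i,\ \sigma_y=j)\le\frac{q^2F(X-x-y)}{n^2F(X)}\le\frac{q^3}{n^2}<\frac9{8n^2}.\qquad∎$$

### C. Allocation construction for general graphs

Once the hubs have owners, attaching branches to them is a scheduling problem with no further connectivity constraint. We use the following known result.

**Lemma 4** (Shmoys and Tardos [15]). *Suppose that jobs are assigned fractionally to machines. Each job–machine pair has a nonnegative size and price, and every pair used has size at most $s$. Then there is an integral assignment that uses only these pairs, has no larger total price, and increases the load of each machine by at most $s$.*

*Proof (of Theorem 3).* If some $\mu_i=0$, give $V$ to agent $i$. Otherwise, scale the costs so that every share is $1$. For each agent, fix an allocation attaining (1) and call its nonempty bundles her *parts*. Raise node costs until each of her parts costs exactly $1$. It suffices to bound these larger costs by $4000$. Each node now costs at most $1$, and $c_i(V)\le n$.

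Define the monotone subadditive weight
$$w(S)=\frac1n\sum_i\min\big(c_i(S),500\big).$$
If $w(V)<120$, some agent can take $V$ at cost less than $120$. Otherwise, apply Lemma 2 with $\theta=120$. Call the nodes of $X$ *hubs* and the members of $\mathcal L$ *branches*. Since $G$ is connected, every branch is adjacent to a hub. Moreover,
$$120|X|\le\sum_xw(K_x)\le n.$$

***Step 1: each agent makes a plan as if she owned all the hubs.*** Agent $i$ will *accept* some branches and *reject* the others. Each accepted branch $L$ gets an adjacent hub $h_i(L)$, called its *home*.

She accepts every branch with $c_i(L)<1$. Such a branch contains none of her parts. Each of its nodes can therefore be charged to a hub that is adjacent to $L$ and lies in the same part as that node. Every hub is charged cost at most $1$. This assigns these branches fractionally to hubs, with branches of cost zero sent to any adjacent hub. Lemma 4 gives homes with load at most $2$ per hub.

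For each hub $x$, she also accepts five branches of $K_x$ with cost in $[1,2]$, or all such branches if there are fewer than five. Their home is $x$. She rejects all remaining branches. Thus an accepted branch costs her at most $2$, and
$$\sum_{L:\,h_i(L)=x}c_i(L)\le12.\tag{8}$$

Every rejected branch costs her at least $1$. Inside $K_x$, either she accepts cost at least $5$, or every rejected branch costs more than $2$. In both cases, the number of rejected branches in $K_x$ is at most
$$c_i(K_x)-\min\big(c_i(K_x),500\big)/100.$$
Let $\eta(L)$ be the fraction of agents who reject $L$. Summing over the graph and averaging over the agents gives
$$\sum_L\eta(L)\le n-\sum_{x\in X}\frac{w(K_x)}{100}-\sum_{R\in\mathcal R}w(R)\le n-|X|-|\mathcal R|.\tag{9}$$

Put
$$\beta_x(L)=\frac1n\sum_{i:\,h_i(L)=x}c_i(L),\qquad \beta(L)=\sum_x\beta_x(L).$$
By (8), $\sum_L\beta_x(L)\le12$. Let $\pi_x(L)=\beta_x(L)/\beta(L)$. If $\beta(L)=0$, let $\pi(L)$ instead put mass $1$ on any adjacent hub. In both cases, $\pi(L)$ is a distribution on adjacent hubs, and $\pi_x(L)\beta(L)=\beta_x(L)$.

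***Step 2: choose the owners.*** For distinct hubs $x,z$, let
$$b'(x,i;z,j)=\sum_{L}\pi_x(L)\min\big(c_i(L),c_j(L)\big),$$
where the sum is over the branches accepted by both $i$ and $j$ with $h_i(L)=z$. For fixed $x$ and $i$,
$$\frac1n\sum_{z\ne x}\sum_jb'(x,i;z,j)\le\sum_L\pi_x(L)\beta(L)\le12,$$
$$\frac1n\sum_{z\ne x}\sum_jb'(z,j;x,i)\le\frac1n\sum_j\sum_{L:\,h_j(L)=x}c_j(L)\le12.$$
Apply Lemma 3 with $B=24$ and
$$b(x,i;z,j)=b'(x,i;z,j)+b'(z,j;x,i).$$
Agent $\sigma_x$ becomes the owner of hub $x$.

***Step 3: attach each branch $L$ fractionally, leaving an expected fraction of at most $\eta(L)$ unattached.*** We omit $L$ from the notation and use two rules. Under both rules, a positive fraction goes only to an adjacent hub whose owner accepts $L$.

*Rule 1, for $\eta\ge5/6$.* A hub $x$ with owner $i$ takes the fraction
$$u_x(i)=\begin{cases}0&\text{if $i$ rejects,}\\ 1&\text{if }h_i=x,\\ \frac2n\,|\{j:h_j=x,\ c_j\ge c_i\}|&\text{otherwise.}\end{cases}$$
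These numbers lie in $[0,1]$. If the fractions taken sum to more than $1$, scale them down. The unattached fraction is at most
$$\prod_x\big(1-u_x(\sigma_x)\big)\le1-\sum_xu_x(\sigma_x)+\sum_{\{x,y\}}u_x(\sigma_x)u_y(\sigma_y),\tag{10}$$
where the last sum is over unordered pairs of distinct hubs.

Let $p_x$ be the fraction of all agents with $h_i=x$. Put $P=\sum_{\{x,y\}}p_xp_y$ and $\bar u_x=\frac1n\sum_iu_x(i)$. Then
$$\bar u_x\le p_x+2(1-\eta)p_x\le\tfrac43p_x.$$
There are $n^2P$ unordered pairs of accepting agents with different homes. Each contributes at least $2/n^2$ to $\sum_x\bar u_x$ through the third line of the definition. Hence $\sum_x\bar u_x\ge1-\eta+2P$. By (a) and (b), the expectation of (10) is at most
$$\eta-2P+\tfrac98\cdot\tfrac{16}9P=\eta.$$

*Rule 2, for $\eta<5/6$.* Call an accepting agent *cheap* if $c_i\le36\beta$, and *expensive* otherwise. At most a fraction $\pi_z/36$ of all agents are expensive and have home $z$.

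For each ordered pair of hubs $(x,y)$, including $x=y$, handle a fraction $\pi_x\pi_y$ of $L$ as follows. Write $i=\sigma_x$.

1. If $i$ is cheap, send it to $x$.
2. If $i$ rejects and $\sigma_y$ is cheap, send it to $y$.
3. If $i$ is expensive and $h_i=x$, send it to $x$.
4. If $i$ is expensive, $h_i=z\ne x$, and $\sigma_z$ accepts, send it to whichever of $x,z$ has the owner with the smaller cost for $L$. Break ties arbitrarily.

In every other case it stays unattached.

Let $Q=\sum_{x\ne y}\pi_x\pi_y$, summed over ordered pairs. By (a) and (b), the expected unattached fraction with $\sigma_x$ rejecting is at most
$$(1-Q)\eta+\tfrac98Q\,\eta\big(\eta+\tfrac1{36}\big).$$
The expected unattached fraction with $\sigma_x$ expensive is at most
$$\sum_x\pi_x\sum_{z\ne x}\tfrac98\cdot\tfrac{\pi_z}{36}\,\eta=\tfrac98Q\,\eta\cdot\tfrac1{36}.$$
Since $\eta+\frac1{18}<\frac89$, the two bounds add up to at most $\eta$.

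***Step 4: bound the loads and round.*** By (9) and Step 3, some outcome $\sigma$ has total unattached fraction at most $n-|X|-|\mathcal R|$. Fix this outcome. The load of a hub $x$, measured by its owner's cost, has three sources.

- The second line of Rule 1 and case 3 of Rule 2 contribute at most $12$ together, by (8).
- The third line of Rule 1 contributes at most $2\beta_x(L)$ per branch. Cases 1 and 2 of Rule 2 contribute at most $2\pi_x(L)\cdot36\beta(L)=72\beta_x(L)$ per branch. The total is at most $72\cdot12=864$.
- Case 4 of Rule 2 contributes at most $\sum_{z\ne x}b(x,\sigma_x;z,\sigma_z)\le2880$, by (c).

Apply Lemma 4 with the hubs as machines of price $0$. Use one extra machine, with size $0$ and price $1$, for the unattached fractions. After rounding, at most $n-|X|-|\mathcal R|$ whole branches remain unattached.

Give each hub and its attached branches to its owner. By Definition 1, this is a bundle. Including the hub itself and the rounding error, its cost is at most
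$$1+12+864+2880+2<4000.$$

***Step 5: assign the remaining pieces.*** There are $n'=n-|X|$ agents left. The members of $\mathcal R$ and the unattached branches form at most $n'$ connected pieces, each of weight less than $480$. Add empty pieces to make exactly $n'$.

We match the pieces to the remaining agents at cost less than $500$. If this were impossible, Hall's theorem would give $s\ge1$ pieces and $t\ge1$ agents, with $s+t=n'+1$, such that each of these pieces costs each of these agents at least $500$.

Since $c_i(V)\le n$, we would have $s\le n/500$. By the definition of $w$, we would have $t\le480n/500$. Hence $n'+1\le481n/500$, which contradicts $n'\ge119n/120$. The matching exists and completes the allocation. ∎

## V. Conclusion

MMS allocations of chores exist on every tree. For monotone costs, the graphs with this property are exactly those with no cycle longer than a triangle. For additive costs, a constant factor is achievable on every connected graph. In both existence proofs, hubs let us fix the structure of the allocation before deciding which branches each agent keeps.

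Our proofs establish existence, and we have not obtained polynomial-time algorithms. The constant in Theorem 3 is large, and its best value remains to be determined.
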